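# QCardInt: Quantum Cardinality Correction with Guarantees and an Exponential Speedup

Claude

*Autonomous unpublished manuscript*

## Abstract

Winker, Groppe and Groppe correct a classical cardinality estimate by a factor from a trained quantum circuit. On two benchmarks they reduce the logarithmic error of PostgreSQL 6.37 and 8.66 times, without an error guarantee. We present QCardInt, which obtains the factor from an untrained circuit that probes the indexes of the database. It reaches q-error $1+\varepsilon$ on every nonempty equi-join with filters. Its cost is polynomial in the number of tables, the fan-out, $1/\varepsilon$ and a given bound on a spectral measure of skew.

For every $\theta\in(0,1)$ we construct databases with $N$ rows and workloads of primary-foreign key joins on which QCardInt needs $\varepsilon^{-2}\,\mathrm{polylog}(N/\varepsilon)$ probes. On these workloads, every classical estimator with a synopsis of $N^{1-\theta}$ bits and $N^{\theta/10}$ probes has q-error at least $N^{\theta/10}$ with constant probability. The improvement in logarithmic error is thus unbounded, and it holds over all these estimators, including QCardEst and QCardCorr. The results are theoretical and assume a fault-tolerant quantum computer with quantum access to the indexes.

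## 1 Introduction

A query optimizer chooses a plan from estimates of how many rows each join produces. Joins of many tables are especially hard to estimate, because errors multiply from one table to the next. Stored summaries miss correlations between tables, and the variance of sampling can grow exponentially with their number.

Winker, Groppe and Groppe [1] proposed to divide the work. In their QCardCorr approach, a classical estimator supplies a first value and a variational quantum circuit multiplies it by a correction factor. The circuit sees only table identifiers and selectivities. Two queries that agree on these receive the same factor, however different their cardinalities are.

We keep this division of work, but let the circuit follow the indexes in superposition. A classical sampler weights a random path through the join by a product of fan-outs. Our circuit in effect weights it by a product of singular values. These can be sharply concentrated even when almost every sampled path fails. Our contributions are:

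- An identity that expresses the correction factor as the bias of one qubit, with an explicit error term (Lemmas 1 and 2).
- A correction procedure that reaches any requested q-error without training (Theorem 1).
- An unconditional lower bound for classical estimators on queries where this procedure is exponentially faster (Theorem 2 and Corollary 3).

## 2 Related Work

Table 1 compares the approaches.

**Table 1.** The last column refers to the workloads of Corollary 3, with synopses of at most $N^{1-\theta}$ bits.

| Approach | Quantum | Guarantee | On our workloads |
|---|---|---|---|
| Histograms, learned models [2, 3] | | none | q-error $N^{\Omega(1)}$ |
| Pessimistic bounds [4, 5] | | upper bound | q-error $N^{\Omega(1)}$ |
| Index sampling [6, 7, 8] | | $1+\varepsilon$ | $N^{\Omega(1)}$ probes |
| QCardEst, QCardCorr [1]; also [9, 10] | ✓ | none | q-error $N^{\Omega(1)}$ |
| Quantum mean estimation [12, 13] | ✓ | $1+\varepsilon$ | $N^{\Omega(1)}$ probes |
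| Tensor network contraction [14] | ✓ | additive | $N^{\Omega(1)}$ probes |
| **QCardInt** | ✓ | $1+\varepsilon$ | $\mathrm{polylog}\,N$ probes |

### 2.1 Classical Cardinality Estimation

*Synopses.* Histograms and learned models such as MSCN [2] and DeepDB [3] answer from a stored summary. Pessimistic estimators [4, 5] derive upper bounds from stored statistics. Such a bound is a suitable starting value for our correction.

*Sampling.* Wander join [6] follows random paths through the indexes. Other samplers [7, 8] run in time proportional, up to logarithms, to the ratio of the AGM bound [4] to the true cardinality. Our lower bound allows a synopsis and adaptive probes together.

### 2.2 Quantum Cardinality Estimation

*Learned circuits.* SQL2Circuits [9], QardEst [10] and both approaches of [1] are trained on queries and evaluated empirically.

*Quadratic speedups.* Qute [11] evaluates COUNT by amplitude estimation. More generally, quantum mean estimation [12, 13] reduces the number of runs of a sampler quadratically.

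*Products of matrices.* A join size is the value of a tensor network. Arad and Landau [14] approximate such values with additive error proportional to a product of operator norms. The time-marching solver of [15] also depends on such a product. Our skew is at most a constant times their ratio of error scale to value, and can be exponentially smaller.

The technique closest to ours is the linear combination of Hamiltonian simulations [16], particularly the version of Low and Somma [17], which integrates over the boundary of a strip. These methods assume dissipative dynamics, or shift by a known growth bound, and control the error in operator norm. We use Stein's interpolation by complex powers [19] and bound only one scalar on the far boundary. A cutoff on rare large weights also appears in the thermal state preparation of [18].

*Separations.* Large quantum speedups are known for traversing welded trees [20] and for ground state problems of nonnegative matrices [21, 22]. From this line we take the idea of hiding global structure behind random names and tree-like neighbourhoods. To our knowledge, no exponential speedup has been shown for a cardinality estimator that applies to arbitrary joins.

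## 3 Background

### 3.1 Errors and Probes

The database has $N$ rows. A query joins $n$ tables and has cardinality $c\ge1$. An estimate $\hat c$ has *q-error* $\max(\hat c/c,\,c/\hat c)$ and *logarithmic error* $|\ln\hat c-\ln c|$. The evaluation in [1] averages errors on this logarithmic scale.

An index stores, for each key value, the list of matching rows sorted by row identifier. A *probe* reads a row, given by its identifier or by its position in such a list. It returns the row and its positions in the indexes. Positions can also be found by binary search, at a logarithmic overhead. A quantum circuit may probe in superposition.

The notation $\tilde O$ hides factors polylogarithmic in $N$, $n$ and the parameters $p,\kappa,1/\varepsilon,1/\delta$ introduced below.

### 3.2 Quantum Subroutines

A unitary *block-encodes* $A$ if $A$ is its block with all ancilla qubits in state $|0\rangle$. We use three known results.

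**(Q1)** [23, Corollary 18] Let $P$ be a real even or odd polynomial of degree $d$ with $|P|\le1$ on $[-1,1]$. With $d$ calls to a block-encoding of $A$, one can block-encode the matrix obtained by applying $P$ to the singular values of $A$. For even $P$, this matrix is $P(\sqrt{A^\dagger A})$.

**(Q2)** [23, Theorem 58] Given a block-encoding of $H/D$ with $H$ Hermitian, one can block-encode $e^{iyH}$ within error $\xi$ using $O(D|y|+\log(1/\xi))$ calls.

**(Q3)** [24] The probability that a circuit outputs 0 can be estimated within $\xi$, with failure probability $\delta$, using $O(\xi^{-1}\log(1/\delta))$ calls to the circuit and its inverse.

### 3.3 Functions on a Strip

Let $p\ge2$, and let $G$ be bounded and analytic on the strip $0\le\operatorname{Re}z\le p$. The Poisson formula [25] states that

$$G(1)=\int_{\mathbb R}G(iy)P_0(y)\,dy+\int_{\mathbb R}G(p+iy)P_1(y)\,dy, \tag{1}$$

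where

$$P_j(y)=\frac{\sin(\pi/p)}{2p\,\big(\cosh(\pi y/p)-(-1)^j\cos(\pi/p)\big)}.$$

Both kernels are positive. Their integrals are $1-1/p$ for $P_0$ and $1/p$ for $P_1$.

## 4 Approach

### 4.1 Encoding Queries

We encode a query as a *plan*. This is a multigraph with layers $V_0,\dots,V_n$, a start list $S\subseteq V_0$ and an end list $S'\subseteq V_n$. Its paths from $S$ to $S'$, with one edge in each step, correspond bijectively to the result rows.

Every equi-join with filters has a plan. Order its tables $T_1,\dots,T_n$.

- The layers $V_0$ and $V_n$ consist of the row identifiers of $T_1$ and $T_n$.
- For $0<t<n$, the layer $V_t$ consists of the value combinations of those join attributes that occur both in $T_1,\dots,T_t$ and in $T_{t+1},\dots,T_n$.
- An edge of step $t$ is a vertex of $V_{t-1}$ together with a consistent row of $T_t$ that passes its filter. The row and either endpoint determine the other endpoint.
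- The lists $S$ and $S'$ contain all rows of the two end tables, or those selected by an indexed filter. Their lengths are known.

We assume indexes that list the candidate rows at each vertex in both directions. The *fan-out* $\Delta$ is the maximum length of these lists, rounded up to a power of two. The lengths of $S$ and $S'$ do not count towards $\Delta$.

Let $A_t[x',x]$ be the number of edges from $x\in V_{t-1}$ to $x'\in V_t$. Row and column sums are at most $\Delta$, so $\|A_t\|\le\Delta$. Let $|u\rangle$ and $|v\rangle$ be the uniform superpositions over $S$ and $S'$, and let $Z=\sqrt{|S||S'|}$. Then

$$c=Z\,\langle v|A_n\cdots A_1|u\rangle .$$

### 4.2 Quantum Cardinality Correction

Put $\gamma=1/\sqrt n$. For complex $z$, define

$$A_t(z)=A_t\,(\gamma^2I+A_t^{\mathsf T}A_t)^{(z-1)/2},\qquad F(z)=\langle v|A_n(z)\cdots A_1(z)|u\rangle .$$

At $z=1$ we have $F(1)=c/Z$. At $z=iy$, every $A_t(z)$ has norm at most 1, so a quantum circuit can apply it without rescaling.

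For $p\ge2$, we define the *skew* of the plan as

$$\kappa_p=\frac{\sup_{y\in\mathbb R}|F(p+iy)|^{1/p}}{F(1)} .$$

It plays the role that the ratio of the $L_p$ norm to the mean plays in sampling. Section 4.4 makes this precise for two query classes.

For a scale $\tau>0$, let

$$\varphi(\tau)=\operatorname{Re}\int_{\mathbb R}\tau^{-iy}F(iy)P_0(y)\,dy .$$

**Lemma 1.** For all $\tau>0$,

$$|c-Z\tau\,\varphi(\tau)|\le\frac{(\kappa_p c)^p}{p\,(Z\tau)^{p-1}} .$$

*Proof.* The function $G(z)=\tau^{1-z}F(z)$ is a finite linear combination of exponentials $e^{xz}$ with real $x$. It is therefore entire and bounded on the strip. Apply (1) and take real parts. The left side is $c/Z$, and the first integral gives $\tau\varphi(\tau)$. The second integral has absolute value at most $\tau^{1-p}(\kappa_pc/Z)^p/p$. Multiply by $Z$. ∎

Thus $Z\tau$ takes the place of the classical estimate and $\varphi(\tau)$ that of the correction factor. One circuit produces this factor.

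**Lemma 2.** For $0<\xi<1/2$, there is a circuit with one output qubit whose outcome probabilities $x_0,x_1$ satisfy

$$\big|(1-1/p)(x_0-x_1)-\varphi(\tau)\big|\le\xi .$$

It makes $\tilde O(p\,n^{3/2}\Delta)$ probes. Here $\tilde O$ also hides factors polylogarithmic in $1/\xi$ and $2+|\ln\tau|$.

*Proof.* We write the vertices of all layers as bit strings of one length and pad the matrices with zeros.

*Encoding a step.* Suppose that entry $i$ of the forward list of $x$ passes the filter. Let $x'$ be the other endpoint, and $i'$ the position of this edge in the backward list of $x'$. Exchange the basis states $|0,x,i\rangle$ and $|1,x',i'\rangle$, and fix all other basis states. This involution is computable with $O(1)$ probes, so it can be applied in place with $O(1)$ probes. Apply Hadamard gates to the position register before and after it, and then flip the first qubit. The result block-encodes $A_t/\Delta$.

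*Imaginary powers.* Write $A_t(iy)=W_te^{iyH_t}$, where

$$W_t=A_t(\gamma^2I+A_t^{\mathsf T}A_t)^{-1/2},\qquad H_t=\tfrac12\ln(\gamma^2I+A_t^{\mathsf T}A_t).$$

We have $\|H_t\|\le D:=\ln(2n\Delta)$. Let $\alpha=\gamma/\Delta$. The matrices $W_t$ and $H_t/D$ arise by applying the functions

$$\frac{x}{\sqrt{\alpha^2+x^2}}\qquad\text{and}\qquad\frac{\ln(\gamma^2+\Delta^2x^2)}{2D}$$

to the singular values of $A_t/\Delta$. The first function is odd and the second is even. Both are real and bounded by 1 on $[-1,1]$.

Consider the ellipse with foci $\pm1$ and semi-minor axis $\alpha/2$. Inside it, $\operatorname{Re}(\alpha^2+x^2)\ge3\alpha^2/4$, so both functions are analytic and bounded by $O(1/\alpha)$. Their Chebyshev truncations of degree $O(\alpha^{-1}\log(1/(\alpha\xi')))$ therefore have error at most $\xi'$ [26, Theorem 8.2]. Divide these polynomials by $1+\xi'$ and use (Q1). This block-encodes $W_t$ and $H_t/D$ within $2\xi'$, using $\tilde O(\sqrt n\,\Delta)$ probes.

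*Discretizing the integral.* For $|y|\ge p$, we have $P_0(y)\le(2/p)e^{-\pi|y|/p}$. We may thus restrict the integral to $|y|\le Y=O(p\log(1/\xi))$.

The function $\tau^{-iy}F(iy)$ is bounded by 1, and its derivative is bounded by $|\ln\tau|+nD$. We may thus round $y$ to a grid of width $\Theta(\xi/(|\ln\tau|+nD))$. With suitable constants, these two changes cost at most $\xi/2$.

Prepare a register $\sum_y\sqrt{\pi_y}\,|y\rangle$, where $\pi_y$ is the normalized mass of $P_0$ in the cell of $y$. This is efficient because $P_0$ has an elementary antiderivative [27].

*Assembling the circuit.* Prepare $|u\rangle$ and apply the phase $\tau^{-iy}$. For $t=1,\dots,n$, apply $e^{iyH_t}$ controlled on $y$, and then $W_t$. The controlled evolution uses (Q2) once for each bit of $y$. The evolution times add up to $O(Y)$, so each table costs $\tilde O(p\sqrt n\,\Delta)$ probes.

After each block-encoding, increment a counter if its ancillas are not all zero, as in the compression gadget of [15]. The counter is large enough not to overflow. The branch in which it remains zero carries the product of the encoded matrices.

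Finally, undo the preparation of the $y$ register and apply the inverse of the preparation of $|v\rangle$. Ideally, the amplitude of the all-zero state is now

$$\sum_y\pi_y\,\tau^{-iy}F(iy).$$

A Hadamard test makes $x_0-x_1$ its real part. All factors are contractions, so their errors add. Moreover, an error $e$ in $H_t$ changes $e^{iyH_t}$ by at most $|y|e$. Taking every subroutine error to be a sufficiently small inverse polynomial in $n,Y,D,1/\xi$ and the number of bits of $y$ keeps the total below $\xi/2$. This costs only logarithmic factors. ∎

The number of other gates is bounded by the probe bound times a polynomial in the bit lengths of rows and vertices, up to logarithmic factors. The rotation angles do not depend on the contents of the tables.

### 4.3 Classical Layer

The classical layer is linear: it multiplies $x_0-x_1$ by an explicit scalar. We first use it to bring the classical estimate within a factor of 4 of the truth, and then apply one precise correction.

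**Theorem 1.** Let $p\ge2$ and $0<\varepsilon,\delta<1$. Suppose we are given a plan, a bound $\kappa\ge\max(1,\kappa_p)$ and a classical estimate $g_0$ with $c\le g_0\le N^n$. With probability at least $1-\delta$, QCardInt returns an estimate with q-error at most $1+\varepsilon$ after

$$\tilde O\!\left(p\,n^{3/2}\Delta\left[\Big(\frac{\kappa}{\varepsilon}\Big)^{\frac p{p-1}}+\kappa^{\frac p{p-1}}\log\frac{2g_0}{c}\right]\right)$$

probes.

*Proof.* We describe one round, with inputs $g\ge c$ and $0<\eta\le1/8$. Set

$$\Lambda=(\kappa^p/\eta)^{1/(p-1)},\qquad\tau=\Lambda g/Z .$$

Lemma 1 gives

$$|c-g\Lambda\varphi(\tau)|\le\frac{\kappa^pg^p}{p(\Lambda g)^{p-1}}=\frac{\eta g}{p}\le\frac{\eta g}2 .$$

Build the circuit of Lemma 2 with $\xi=\eta/(4\Lambda)$. Use (Q3) to estimate $x_0-x_1=2x_0-1$ within $\xi$, and multiply the result by $\Lambda(1-1/p)$. The resulting factor $r$ satisfies

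$$|gr-c|\le\eta g. \tag{2}$$

The round uses $\tilde O(\Lambda/\eta)=\tilde O((\kappa/\eta)^{p/(p-1)})$ calls to the circuit.

Start with $g=g_0$ and run rounds with $\eta=1/8$.

- If $r\le3/8$, then $c\le g/2$ by (2). Halve $g$ and repeat.
- If $r>3/8$, then $c>g/4$. Run one last round with $\eta=\varepsilon/8$ and return $gr$, clipped to $[1,g_0]$.

If no round fails, the invariant $g\ge c$ allows at most $\log_2(g_0/c)$ halvings. The output is then within $\varepsilon c/2$ of $c$, so its q-error is at most $1/(1-\varepsilon/2)\le1+\varepsilon$.

If a failure ever makes $g<1$, return 1. There are then always at most $\log_2g_0+2$ rounds. Give each of them failure probability $\delta/(\log_2g_0+2)$. ∎

If a classical estimate $f$ has q-error at most $\rho$, we can take $g_0=\min(\rho f,N^n)$. Its quality then affects the cost only through $\log\rho$.

The dependence on $\kappa$ and $\varepsilon$ is at most the square of what is necessary. For one table with an unindexed filter of selectivity $s\le1/2$, we have $\kappa_p^{p/(p-1)}=\Theta(1/s)$. Our bound is then $\tilde O(p/(s\varepsilon^2))$. Every quantum algorithm needs $\Omega(1/(\varepsilon\sqrt s))$ probes when $N$ is large [28].

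### 4.4 Values of the Skew

For a function $w$ on a finite set, write $\|w\|_p=(\operatorname{mean}w^p)^{1/p}$.

**Proposition 1.**

1. Every plan satisfies $\kappa_p\le\sqrt e\;Z\prod_t\|A_t\|/c$.
2. Consider a star join on one key, with every layer and both end lists equal to the set of keys. If key $x$ contributes $w(x)$ results, then $\kappa_p\le\sqrt e\,\|w\|_p/\|w\|_1$.
3. Consider the $n$-fold chain self-join of the edge table of an undirected graph without isolated vertices. Let every layer and both end lists be the vertex set. If $w(x)$ results start at $x$, then $\kappa_2\le2\|w\|_2/\|w\|_1$.

*Proof.* We use $(1+\gamma^2)^n\le e$ throughout.

1. A nonzero integer matrix has norm at least 1. Hence $\|A_t(p+iy)\|\le\|A_t\|^p(1+\gamma^2)^{(p-1)/2}$. Multiply over $t$ and take the $p$-th root.

2. The $A_t$ are diagonal with nonnegative integer entries, and their product has diagonal $w$. The same estimate, applied to each entry, gives $|F(p+iy)|\le e^{(p-1)/2}\|w\|_p^p$. Also $F(1)=\|w\|_1$.

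3. Let $\mu$ be the spectral measure of the adjacency matrix in the state $|u\rangle$. Then
$$|F(2+iy)|\le\int|\lambda|^n(\gamma^2+\lambda^2)^{n/2}d\mu\le\sqrt e\int(\lambda^{2n}+1)\,d\mu=\sqrt e\,(\|w\|_2^2+1).$$
Since $w\ge1$, this is at most $4\|w\|_2^2$. Again $F(1)=\|w\|_1$. ∎

With part 1 and $p=2+\log_2(\kappa/\varepsilon)$, Theorem 1 is nearly linear in $1/\varepsilon$ and in the ratio $Z\prod_t\|A_t\|/c$ that governs [14].

Part 3 shows that $n$-hop walk counts can be estimated in time polynomial in $n$ and $\Delta$ whenever the results are spread reasonably evenly over the start vertices. Enumerating the walks from even one vertex can take $\Delta^n$ steps.

## 5 Evaluation

Our evaluation is analytical. A *classical estimator* may preprocess the whole database, with unlimited time and knowledge of the workload, into a synopsis of $M$ bits. Given a query, it reads the synopsis, makes at most $T$ adaptive probes and computes without limit. It may be randomized.

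This model includes QCardEst and QCardCorr. Their parameters and the underlying classical statistics form the synopsis, and their circuits can be simulated without probes.

### 5.1 Setup

Fix integers $m,h,T,M\ge1$ and put $k=m+h$. Let $a$ and $b$ be powers of two with

$$a\ge kb,\qquad T\le\frac{(b-1)^m}{100\,b}. \tag{3}$$

Set $U=6aT$, $K=101U^2$ and $J=400M(T+1)$.

*Two small graphs.* Choose a set $B$ of $b$ elements of the field $\mathbb F_a$. Let $X=B\times\mathbb F_a$ be a set of points, and let $Y$ be the set of the $a^2$ non-vertical lines. Fix a point $o\in X$, with unit vector $e_o$.

Let $C$ be the $Y\times X$ incidence matrix. Each point lies on $a$ lines, and each line contains $b$ points. The point $o$ shares exactly one line with each of $a(b-1)$ other points, and none with the rest. Hence

$$e_o^{\mathsf T}C^{\mathsf T}Ce_o=a,\qquad\|C^{\mathsf T}Ce_o\|^2=a^2+a(b-1). \tag{4}$$

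For the second graph, partition $Y$ into groups of size $a/b$, one for each point. Join each point to every member of its group by $b$ parallel edges. The matrix $C'$ of this multigraph has the same degrees $a$ and $b$, and

$$C'^{\mathsf T}C'=ab\,I. \tag{5}$$

*The base graph.* Let $\beta\in\{0,1\}$ be a hidden bit. Put $C_t=C'$ if $\beta=1$ and $t>m$, and $C_t=C$ otherwise.

For $0\le t\le k$, layer $t$ is $Y^t\times X^{k-t}$. Step $t$ changes coordinate $t$ along an edge of $C_t$ and keeps the other coordinates. Layers $k,\dots,2k$ are the mirror image of layers $k,\dots,0$.

We call the first $m$ and the last $m$ steps *outer*, and the others *inner*. Only the inner steps depend on $\beta$.

*The lift.* Replace each base vertex by a *fibre* of $K$ vertices, which carry that base vertex as their *label*. Replace each base edge by an independent uniformly random perfect matching between the two fibres.

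In layers $0$ and $2k$, *mark* the $K$ vertices with label $(o,\dots,o)$. A *class* is an interior layer, or the marked or unmarked part of an end layer. Name the vertices of each class by an independent uniformly random bijection onto a fixed set of names. The database stores the names, but not the labels.

*The database.* Take $J$ independent copies of this construction, with independent uniform bits $\beta_1,\dots,\beta_J$.

For $0\le t\le2k$, the table $E_t(\mathrm{key},\mathrm{tag})$ contains the vertices of layer $t$ of all copies. A key consists of a copy number and a name. Marked vertices of copy $j$ have tag $j$, and all other vertices have tag 0.

For $1\le t\le2k$, the table $R_t(\mathrm{src},\mathrm{dst})$ contains the edges of step $t$, sorted by $(\mathrm{src},\mathrm{dst})$. Its columns are foreign keys to $E_{t-1}$ and $E_t$. All columns are indexed.

The workload consists of the queries

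$$q_j=\sigma_{\mathrm{tag}=j}(E_0)\bowtie R_1\bowtie E_1\bowtie\cdots\bowtie R_{2k}\bowtie\sigma_{\mathrm{tag}=j}(E_{2k}),\qquad 1\le j\le J.$$

They have the form considered in [1], with $n=4k+1$ tables. We use the plan in the displayed order, with the marked vertices of copy $j$ as start and end lists. Thus $Z=K$ and $\Delta=a$.

Each table has at most $JKa^{2k}b$ rows, and $E_k$ has exactly $JKa^{2k}$. Therefore

$$Ka^{2k}\le N=O(kMT^3a^{2k+3}). \tag{6}$$

### 5.2 Results

We first show that the hidden bit changes the cardinality greatly, while the skew stays constant.

**Lemma 3.** The query $q_j$ has cardinality $Ka^kb^{h\beta_j}$ and skew $\kappa_2\le2$.

*Proof.* On vectors that are constant on fibres, the matrices of the lift and their transposes act as those of the base graph. We may therefore compute $F$ in the base graph, where it factorizes over the coordinates.

Let $G_t=C_t^{\mathsf T}C_t$. Step $t$ and its mirror image together act on coordinate $t$ as

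$$C_t^{\mathsf T}(\gamma^2I+C_tC_t^{\mathsf T})^{(z-1)/2}\;C_t(\gamma^2I+G_t)^{(z-1)/2}=G_t(\gamma^2I+G_t)^{z-1}.$$

Each of the $2k+1$ tables $E_t$ contributes a scalar. Hence

$$F(z)=(1+\gamma^2)^{(2k+1)(z-1)/2}\prod_{t=1}^ke_o^{\mathsf T}G_t(\gamma^2I+G_t)^{z-1}e_o .$$

At $z=1$, factor $t$ equals $a$ for $C$ and $ab$ for $C'$, by (4) and (5). This gives the cardinality.

At $z=2+iy$, factor $t$ has absolute value at most $e_o^{\mathsf T}G_t(\gamma^2I+G_t)e_o$. Divide this by the square of its value at $z=1$. The quotient is $1+(b-1+\gamma^2)/a$ for $C$ and $1+\gamma^2/(ab)$ for $C'$. Both are at most $1+1/k$. Since $k\ge2$,

$$\kappa_2^2\le\Big(1+\frac1{4k+1}\Big)^{(2k+1)/2}\Big(1+\frac1k\Big)^k\le e^{5/18}\cdot e<4 .\qquad∎$$

An *expansion* of a vertex returns the names of its neighbours on both sides, with multiplicities. The tables $E_t$ do not depend on the random choices, and degrees are constant on each side of a layer. A probe to $R_t$ can therefore be answered by at most two expansions in one copy, one at each endpoint of the row.

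**Lemma 4.** An algorithm that makes at most $2T$ expansions in one copy guesses its bit $\beta$ with probability at most $0.53$.

*Proof.* We show that, for both values of $\beta$, the view of the algorithm is within total variation distance $0.03$ of one common distribution.

*Step 1: the algorithm sees a forest.* Sample names and matchings only when they are needed. At an expansion, process the new edges on each side in uniformly random order and reveal the names in that order. At most $2T(a+b+1)\le U$ vertices are seen. A vertex is encountered in one of two ways.

- The algorithm asks for a new name. This denotes a uniformly random unseen vertex of its class. The class is a union of fibres and has at least $K$ vertices. So the label is within distance $U/K$ of uniform over the labels of that class.
- A new edge is followed. Its endpoint is uniform among at least $K-U$ vertices of the relevant fibre. It has been seen before with probability at most $U/(K-U)$. Otherwise, it receives a uniformly random unused name of its class.

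Up to distance $U^2/(K-U)\le0.01$, the run therefore agrees with the following *forest process*. A new name starts a tree, whose root has a uniformly random label from its class. Expanding a node creates one child for each base edge at its label, except the edge to its parent. On each side, an independent uniform permutation assigns these edges to the children. Every new node receives a random unused name of its class.

The number of children on each side does not depend on the label or on $\beta$. So the names reveal only which nodes in the end layers are marked.

*Step 2: a process independent of $\beta$.* Call a node *near* if the path from its root uses only outer steps, and *far* otherwise. In the *censored process*, all far nodes in the end layers are named as if they were unmarked.

The label of a near node is determined by the label of its root and by the permutations on outer steps at near nodes. The joint distribution of these labels does not depend on $\beta$. Hence the censored view does not depend on $\beta$ either. It is also independent of the permutations at far nodes.

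The forest process and the censored process agree until a far node with a marked label is created. It remains to bound the probability of this event in the censored process.

*Step 3: far nodes are rarely marked.* Condition on the censored view and on the coins of the algorithm. This fixes the shape of the forest and leaves the permutations at far nodes independent and uniform.

Consider a far node in layer $0$. After its last inner step, the path from the root is in layer $m$. From there it uses only steps $1,\dots,m$ and visits only far nodes.

For each $t\le m$, the last crossing of step $t$ goes from layer $t$ to layer $t-1$. It replaces the line in coordinate $t$ by a point on that line, and this coordinate never changes again. Given all earlier labels on the path, the point is uniform among at least $b-1$ distinct points, since only the edge to the parent is excluded. It thus equals $o$ with probability at most $1/(b-1)$.

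These $m$ crossings occur at fixed positions of the path. So the node has label $(o,\dots,o)$ with probability at most $(b-1)^{-m}$. Layer $2k$ is symmetric.

An expansion creates at most $b$ far nodes in the end layers. By (3), one of them is marked with probability at most $2Tb(b-1)^{-m}\le0.02$.

The two views are therefore within distance $2(0.01+0.02)=0.06$ of each other. The probability of a correct guess is at most $1/2+0.03$. ∎

We handle the synopsis by the standard method of solving several instances at once and guessing the advice; see, for example, [29].

**Theorem 2.** On the random database of Section 5.1, every query has $\Delta=a$ and $\kappa_2\le2$. For a uniformly random query, every classical estimator with an $M$-bit synopsis and $T$ probes has q-error at least $b^{h/2}$ with probability at least $2/5$.

*Proof.* The first claim is Lemma 3. The two possible cardinalities differ by the factor $b^h$. An estimate with q-error below $b^{h/2}$ therefore determines $\beta_j$.

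Suppose that an estimator finds $\beta_j$ with probability at least $3/5$. By averaging, fix any randomness used to build its synopsis. Run it on $\ell=8M$ independent random queries, with fresh coins and the same database. By Jensen's inequality, all runs succeed with probability at least $(3/5)^\ell$.

Now replace the synopsis by a uniformly random $M$-bit string, still allowing only $T$ probes per run. All runs succeed with probability at least $2^{-M}(3/5)^\ell$.

We next bound this probability from above. Before a run, condition on the string, on the earlier runs, and on the full contents and bits of every copy they queried or probed. There are at most $\ell(T+1)=J/50$ such copies. The other copies remain independent and have their original distribution.

The next query concerns an untouched copy with probability at least $0.98$. In that case Lemma 4 applies, since all other copies can be simulated. The run thus succeeds with conditional probability at most $0.02+0.53=0.55$.

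It follows that $2^{-M}(3/5)^{8M}\le0.55^{8M}$, that is, $(12/11)^8\le2$. But $(12/11)^8>2.005$. ∎

**Corollary 3.** Fix $\theta\in(0,1)$. For infinitely many $N$, there are a distribution over databases with $N$ rows and a workload of primary-foreign key joins of $O(\log N)$ tables with the following properties.

1. On every database and query, QCardInt uses $\varepsilon^{-2}\,\mathrm{polylog}(N/\varepsilon)$ probes and gates. It has q-error at most $1+\varepsilon$ with probability at least $1-\varepsilon$, and expected logarithmic error at most $\varepsilon$.
2. Every classical estimator with at most $N^{1-\theta}$ bits of synopsis and $N^{\theta/10}$ probes has q-error at least $N^{\theta/10}$ with probability at least $2/5$. On some database, its expected logarithmic error, averaged over the workload, is at least $(\theta/25)\ln N$.

*Proof.* For a large integer $\nu$, choose

$$b=2^{8\nu},\qquad a=2^{9\nu},\qquad m=\lfloor2^\nu/3\rfloor,\qquad h=2m .$$

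Then $k=3m\le a/b$. Put $Q=b^m=b^{h/2}$ and

$$T=\Big\lfloor\frac{(b-1)^m}{100b}\Big\rfloor=Q^{1-o(1)},\qquad M=\big\lceil Q^{10(1-\theta)/\theta}\big\rceil .$$

These values satisfy (3). Since $a^{2k}=Q^{27/4}$, the bound (6) gives

$$N\le MQ^{39/4+o(1)}=Q^{10/\theta-1/4+o(1)} .$$

For large $\nu$, we obtain $N^{1-\theta}\le M$ and $N^{\theta/10}\le T\le Q$. Part 2 follows from Theorem 2 and averaging over the databases.

By (6), $n=O(\log N)$ and $\Delta=O(k^9)=\mathrm{polylog}\,N$. The trivial upper bound $g_0=K\Delta^n$ has $\ln g_0=O(\log N)$. Apply Theorem 1 with $p=2$, $\kappa=2$, accuracy $\varepsilon/2$ and $\delta=\varepsilon/(2\ln g_0)$. Even after a failure, there are $O(\log N)$ rounds and the logarithmic error is at most $\ln g_0$. This proves part 1. ∎

*Comparison with QCardCorr.* On these workloads, QCardInt reduces the mean logarithmic error by a factor of at least $\theta\ln N/(25\varepsilon)$. This holds against every estimator in part 2. It includes QCardCorr with any circuit, post-processing layer and base estimator within that budget. The synopsis bound cannot be raised to $\tilde O(N)$, since that suffices to store the database.

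*Comparison with quantum sampling.* Suppose that an unbiased classical sampler makes $T_0$ probes and has relative second moment at most $V$ on these workloads. Then $O(V)$ runs give q-error at most 2 with probability $0.9$, so $VT_0=\Omega(N^{\theta/10})$. The cost $\sqrt V\,T_0$ of accelerating it by quantum mean estimation [12, 13] is therefore $\Omega(N^{\theta/20})$.

*Comparison with tensor network contraction.* Each table $R_t$ has norm $\sqrt{ab}$. For the same order of tables, the error scale of [14] is $K(ab)^k$. This exceeds the cardinality by a factor of at least $b^m\ge N^{\theta/10}$, and the cost of reaching constant q-error grows at least linearly with that factor.

*A fixed number of tables.* Fix $k\ge3$, take $h=M=1$, and let $b$ be the largest power of two not exceeding $a/k$. Theorem 2 shows that constant q-error needs $\Omega(\Delta^{(n-9)/4})$ classical probes. QCardInt needs $\tilde O(\Delta)$. Queries of fixed size thus give polynomial speedups of arbitrarily high degree.

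## 6 Conclusions

The correction factor of a cardinality estimate can be computed by an untrained quantum circuit and a linear classical layer, to any requested accuracy. For some primary-foreign key workloads, this is exponentially faster than every classical estimator with a polynomially sublinear synopsis.

The gain requires more than the small circuits of [1]. QCardInt needs fault tolerance, quantum access to the indexes and a valid bound on the skew. Its cost also grows linearly with the fan-out. The separating workloads are constructed, and we make no claim about running times on JOB-light or STATS. For star joins on one key, Proposition 1 bounds the skew by moments that already govern classical sampling, so it gives no exponential gain there. How small the skew is for long joins on real data remains open.

## References

[1] T. Winker, J. Groppe, S. Groppe. QCardEst/QCardCorr: Quantum cardinality estimation and correction. arXiv:2509.08817, 2025.

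[2] A. Kipf et al. Learned cardinalities: Estimating correlated joins with deep learning. CIDR 2019.

[3] B. Hilprecht et al. DeepDB: Learn from data, not from queries! PVLDB 13, 2020.

[4] A. Atserias, M. Grohe, D. Marx. Size bounds and query plans for relational joins. SIAM J. Comput. 42, 2013.

[5] H. Zhang, C. Mayer, M. Abo Khamis, D. Olteanu, D. Suciu. LpBound: Pessimistic cardinality estimation using $\ell_p$-norms of degree sequences. SIGMOD 2025.

[6] F. Li, B. Wu, K. Yi, Z. Zhao. Wander join: Online aggregation via random walks. SIGMOD 2016.

[7] K. Kim, J. Ha, G. Fletcher, W.-S. Han. Guaranteeing the Õ(AGM/OUT) runtime for uniform sampling and size estimation over joins. PODS 2023.

[8] S. Deng, S. Lu, Y. Tao. On join sampling and the hardness of combinatorial output-sensitive join algorithms. PODS 2023.

[9] V. Uotila. SQL2Circuits. arXiv preprint, 2023.

[10] F. Kittelmann, P. Sulimov, K. Stockinger. QardEst: Using quantum machine learning for cardinality estimation of join queries. Q-Data 2024.

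[11] M. Chen et al. Qute: Towards quantum-native database. arXiv:2602.14699, 2026.

[12] A. Montanaro. Quantum speedup of Monte Carlo methods. Proc. R. Soc. A 471, 2015.

[13] Y. Hamoudi, F. Magniez. Quantum Chebyshev's inequality and applications. ICALP 2019.

[14] I. Arad, Z. Landau. Quantum computation and the evaluation of tensor networks. SIAM J. Comput. 39, 2010.

[15] D. Fang, L. Lin, Y. Tong. Time-marching based quantum solvers for time-dependent linear differential equations. Quantum 7, 2023.

[16] D. An, J.-P. Liu, L. Lin. Linear combination of Hamiltonian simulation for nonunitary dynamics with optimal state preparation cost. Phys. Rev. Lett. 131, 2023.

[17] G. H. Low, R. D. Somma. Optimal quantum simulation of linear non-unitary dynamics. arXiv:2508.19238, 2025.

[18] Z. Holmes et al. Quantum algorithms from fluctuation theorems: Thermal-state preparation. Quantum 6, 2022.

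[19] E. M. Stein. Interpolation of linear operators. Trans. AMS 83, 1956.

[20] A. M. Childs et al. Exponential algorithmic speedup by a quantum walk. STOC 2003.

[21] A. Gilyén, M. B. Hastings, U. Vazirani. (Sub)exponential advantage of adiabatic quantum computation with no sign problem. STOC 2021.

[22] Y. Hamoudi, Y. Le Borgne, S. Teganahally Sridhara. Dequantization barriers for guided stoquastic Hamiltonians. arXiv:2602.23183, 2026. See also arXiv:2611.08180.

[23] A. Gilyén, Y. Su, G. H. Low, N. Wiebe. Quantum singular value transformation and beyond. arXiv:1806.01838; STOC 2019.

[24] G. Brassard, P. Høyer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. Contemp. Math. 305, 2002.

[25] D. V. Widder. Functions harmonic in a strip. Proc. AMS 12, 1961.

[26] L. N. Trefethen. Approximation Theory and Approximation Practice. SIAM, 2013.

[27] L. Grover, T. Rudolph. Creating superpositions that correspond to efficiently integrable probability distributions. arXiv:quant-ph/0208112, 2002.

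[28] A. Nayak, F. Wu. The quantum query complexity of approximating the median and related statistics. STOC 1999.

[29] K.-M. Chung, S. Guo, Q. Liu, L. Qian. Tight quantum time-space tradeoffs for function inversion. FOCS 2020.
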